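# A short proof of the universal exchange theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher proved that the universal exchange theorem on a geometric setup $(\mathcal C,E)$ takes values in the category $\mathcal C^{\mathrm{VB}}$, whose morphisms are those of $\mathcal C$ labelled by the partial $K$-theory of vector bundles. We give a short proof in the same generality. The two categories to be compared are realizations of simplicial categories. These embed in a third simplicial category, one reflectively and the other coreflectively, and a single formal lemma shows that both embeddings become equivalences after realization. The formulas for Thom twists and for ambidexterity come from the unit and the counit.

## 1. The theorem

Throughout, "category" means $\infty$-category, and a *simplicial category* is a functor $\Delta^{\mathrm{op}}\to\mathrm{Cat}$.

### 1.1. Definitions and statement

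We follow Fisher [F]. A *geometric setup* is a category $\mathcal C$ with a wide subcategory $E$, such that pullbacks of maps in $E$ along arbitrary maps exist and lie in $E$. Fix a geometric setup.

**Exchange theorems.** Put $\mathrm{Sq}(\mathcal D)_{n,m}=\mathrm{Map}([n]\times[m],\mathcal D)$. Let $\mathrm{Pull}(\mathcal C,E)\subset\mathrm{Sq}(\mathcal C)$ consist of the grids whose squares are cartesian and whose arrows in the $[n]$-direction lie in $E$. The space of *exchange theorems* with values in $\mathcal D$ is the space of maps of bisimplicial spaces
$$\mathrm{Exch}(\mathcal D)=\mathrm{Map}\big(\mathrm{Pull}(\mathcal C,E),\mathrm{Sq}(\mathcal D)\big).$$
Restricting an exchange theorem to $n=0$ and to $m=0$ gives functors $(-)_*:\mathcal C\to\mathcal D$ and $(-)_\natural:E\to\mathcal D$.

**Realization.** The *realization* of a simplicial category $A$ is the coend $\operatorname{Gr}A=\int^{[n]}A_n\times[n]$ in $\mathrm{Cat}$. Thus
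$$\mathrm{Map}(\operatorname{Gr}A,\mathcal D)\simeq\mathrm{Nat}\big(A_\bullet,\mathrm{Fun}([\bullet],\mathcal D)\big).\tag{1}$$
If $A$ is a simplicial space, then $\operatorname{Gr}A$ is its associated category.

**Vector bundles.** Let $\mathcal C_{x//x}=(\mathcal C_{x/})_{/\mathrm{id}_x}$ be the category of diagrams $x\xrightarrow{s}e\xrightarrow{p}x$ with $ps\simeq\mathrm{id}$. It has a zero object $e=x$. The *vector bundles* over $x$ form the full subcategory $\mathrm{Vect}(x)$ of diagrams with $p\in E$. Pullback makes $\mathrm{Vect}$ a functor on $\mathcal C^{\mathrm{op}}$. The *tangent bundle* of $f:x\to y$ in $E$ is
$$T_f=\big(x\xrightarrow{\Delta_f}x\times_yx\xrightarrow{\mathrm{pr}_1}x\big).$$

Let $\mathrm{Ar}[n]=\{(i,j):0\le i\le j\le n\}$, with the product order. Its *vertical arrows* are the arrows $(i,j)\to(i',j)$. Its *rectangles* are the squares with corners $(i,j),(i,j'),(i',j),(i',j')$, where $i\le i'\le j\le j'$.

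Let $S_n\mathrm{Vect}(x)$ be the space of functors $V:\mathrm{Ar}[n]\to\mathrm{Vect}(x)$ whose diagonal entries $V_{ii}$ are zero, whose vertical arrows lie in $E$, and whose rectangles are cartesian. The *partial $K$-theory* $\mathcal K(x)=\mathcal K(\mathrm{Vect}(x))$ is the endomorphism monoid of $0$ in $\operatorname{Gr}S_\bullet\mathrm{Vect}(x)$. Since $S_0$ is contractible, $0$ is the only object up to equivalence, so
$$B\mathcal K(x)=\operatorname{Gr}S_\bullet\mathrm{Vect}(x).$$
We write this monoid additively. By the Eckmann–Hilton argument, it underlies the $\mathbb E_\infty$-monoid given by products of bundles.

**The category $\mathcal C^{\mathrm{VB}}$.** Write $\operatorname{Un}F$ for the total category of the cartesian fibration classified by $F:I^{\mathrm{op}}\to\mathrm{Cat}$. Define
$$\mathcal C^{\mathrm{VB}}=\operatorname{Un}\big(x\mapsto B\mathcal K(x)\big).$$
The base points give the *zero section* $z:\mathcal C\to\mathcal C^{\mathrm{VB}}$, and we write $x$ for $z(x)$. The inclusion of the fibre over $x$ gives a map of $\mathbb E_1$-monoids $\mathcal K(x)\to\mathrm{End}_{\mathcal C^{\mathrm{VB}}}(x)$, written $\xi\mapsto\Sigma^\xi$. For $f:x\to y$ and $\xi\in\mathcal K(x)$, put $(f,\xi)=z(f)\circ\Sigma^\xi$.

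**Theorem** (Fisher [F, Theorem 5.35]). *There is an exchange theorem with values in $\mathcal C^{\mathrm{VB}}$ that induces, for every category $\mathcal D$, an equivalence*
$$\mathrm{Map}(\mathcal C^{\mathrm{VB}},\mathcal D)\xrightarrow{\ \simeq\ }\mathrm{Exch}(\mathcal D).$$
*It has the following properties, in which all the equivalences are canonical.*

**(a)** *The functor $(-)_*$ is the zero section, and is essentially surjective. The assignment $(f,\xi)\mapsto f_*\Sigma^\xi$ is an equivalence*
$$\mathrm{Map}_{\mathcal C}(x,y)\times\mathcal K(x)\simeq\mathrm{Map}_{\mathcal C^{\mathrm{VB}}}(x,y).$$
*Moreover $\Sigma^\eta f_*\simeq f_*\Sigma^{f^*\eta}$, so that $(g,\eta)\circ(f,\xi)\simeq(gf,\,f^*\eta+\xi)$.*

**(b)** *For a vector bundle $\xi=(x\xrightarrow{s}e\xrightarrow{p}x)$, we have $\Sigma^\xi\simeq p_\natural s_*$.*

**(c)** *For $f\in E$, we have $f_\natural\simeq f_*\Sigma^{T_f}=(f,T_f)$.*

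**(d)** *For composable $f,g\in E$, there is a fibre sequence $T_f\to T_{gf}\to f^*T_g$ whose second map lies in $E$. For a cartesian square $f\bar g\simeq g\bar f$ with $f\in E$, we have $T_{\bar f}\simeq\bar g^*T_f$.*

In particular, every exchange theorem with values in $\mathcal D$ is induced by a unique functor $\mathcal C^{\mathrm{VB}}\to\mathcal D$. This functor sends $(f,0)$ to $f_*$, sends $(f,T_f)$ to $f_\natural$, and sends $(\mathrm{id},\xi)$ to $p_\natural s_*$ when $\xi$ is a vector bundle.

### 1.2. Previous work

When $E$ is left cancellable and consists of truncated maps, no twists occur, and the corresponding gluing result is due to Liu and Zheng [LZ]. Dauser and Kuijper [DK] related the untruncated case to $K$-theory. Partial $K$-theory is due to Yuan [Y].

The general statement is the main theorem of [F], and the proof there is the only one I know. It has three parts.

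1. Two approximation theorems replace $\mathrm{Pull}(\mathcal C,E)$ first by its diagonal and then by a simplicial space of "corners" [F, §§3.1–3.2]. The second theorem goes back to Liu and Zheng. Raptis and Steimle [RS] give another proof of it.
2. The category $\mathcal C^{\mathrm{VB}}$ is presented as the realization of a simplicial category of "twists" [F, §5.2].
3. Every simplex of corners is coherently factored into twists and horizontal maps, using auxiliary three-dimensional posets. This gives a one-sided inverse to the comparison functor. A separate fibrewise argument shows that it is an inverse [F, §§3.4, 5.3].

### 1.3. What is new

The new contribution is the proof, which dispenses with parts 1 and 3. It uses no approximation theorem and constructs no factorization of simplices. It rests on two inclusions of simplicial categories
$$\mathcal P_\bullet\ \subset\ \mathcal M_\bullet\ \supset\ \mathcal T_\bullet ,$$
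where $\operatorname{Gr}\mathcal P$ corepresents exchange theorems and $\operatorname{Gr}\mathcal T\simeq\mathcal C^{\mathrm{VB}}$. In each degree the first inclusion has a left adjoint and the second has a right adjoint. These adjoints do not commute with all simplicial operators, but Lemma 2 shows that they commute with enough of them. Universal properties then supply all the coherences.

Several ingredients are borrowed. The objects of $\mathcal M_\bullet$ are Fisher's corners, and $\mathcal T_\bullet$ is his simplicial category of twists. We keep his part 2, with a shorter proof. The right adjoint is given by Verdier's diagonal trick, which also drives Fisher's argument. The shape of the zigzag is modelled on Waldhausen's comparison of the $S_\bullet$-construction with Thomason's construction [W, §1.3]. Lemma 1 is a version of the classical last-vertex localization; see [C, §7.3]. The device of testing invertibility in degree $0$, used in Lemma 2, also appears in [RS, Proposition 2.1].

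### 1.4. Standard facts used

No result of [F] is used. Besides straightening and elementary properties of adjoints, slices and localizations [L], we need three facts.

**(N)** The nerve $\mathrm{Cat}\to\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{Spc})$, $\mathcal D\mapsto\mathrm{Map}([\bullet],\mathcal D)$, is fully faithful [JT].

**(O)** A functor that sends a terminal object to a terminal object is cofinal, and hence left orthogonal to right fibrations. The dual holds for initial objects and left fibrations [L, §4.1].

**(U)** The functor $\operatorname{Un}:\mathrm{Fun}(I^{\mathrm{op}},\mathrm{Cat})\to\mathrm{Cat}$ preserves colimits, and $\operatorname{Un}(F\times K)\simeq(\operatorname{Un}F)\times K$ naturally for any category $K$. See [GHN, Theorem 1.1 and §7], or [R, Appendix A].

## 2. A lemma on simplicial categories

Let $A$ be a simplicial category, and consider the cartesian fibration $\operatorname{Un}A\to\Delta$. A map $\alpha:[m]\to[n]$ *preserves the last vertex* if $\alpha(m)=n$, and *preserves the first vertex* if $\alpha(0)=0$. Let $W_A$ be the class of cartesian arrows $\alpha^*a\to a$ of $\operatorname{Un}A$ for which $\alpha$ preserves the last vertex.

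**Lemma 1.** *There is a functor $\lambda:\operatorname{Un}A\to\operatorname{Gr}A$, natural in $A$, which is a localization at $W_A$. Every object of $\operatorname{Gr}A$ is equivalent to $\lambda(a)$ for some $a\in A_0$.*

*Proof.* Applying (U) to the co-Yoneda formula $A\simeq\int^{[n]}A_n\times\mathrm{Hom}_\Delta(-,[n])$ gives $\operatorname{Un}A\simeq\int^{[n]}A_n\times\Delta_{/[n]}$. Hence
$$\mathrm{Map}(\operatorname{Un}A,\mathcal D)\simeq\mathrm{Nat}\big(A_\bullet,\mathrm{Fun}(\Delta_{/[\bullet]},\mathcal D)\big).\tag{2}$$
Here a functor $G$ corresponds to the transformation sending $a\in A_n$ to $\alpha\mapsto G(\alpha^*a)$.

Let $\ell:\Delta_{/[n]}\to[n]$ send $\alpha:[m]\to[n]$ to $\alpha(m)$. This is natural in $[n]$, and we define $\lambda$ to be the induced map of coends.

The functor $\ell$ inverts the maps that preserve the last vertex. It has the fully faithful right adjoint $i\mapsto([i]\subset[n])$, and the unit maps $[m]\to[\alpha(m)]$ preserve the last vertex. So $\ell^*$ identifies $\mathrm{Fun}([n],\mathcal D)$ with the full subcategory of $\mathrm{Fun}(\Delta_{/[n]},\mathcal D)$ of functors that invert all maps preserving the last vertex.

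Comparing (1) and (2), we see that $\lambda^*$ identifies $\mathrm{Map}(\operatorname{Gr}A,\mathcal D)$ with the space of functors $G$ that invert $W_A$. Thus $\lambda$ is a localization at $W_A$, and in particular is essentially surjective. Finally, every $a\in A_n$ receives an arrow in $W_A$ from its last vertex, which lies in $A_0$. ∎

Given a full subcategory $A\subset B$, a *reflection* is a map $b\to a$ with $a\in A$ such that $\mathrm{Map}(a,a')\to\mathrm{Map}(b,a')$ is an equivalence for all $a'\in A$. The subcategory is *reflective* if every $b$ has a reflection. The reflections then form the unit of a left adjoint to the inclusion [L, Proposition 5.2.7.8]. *Coreflections* are defined dually.

**Lemma 2.** *Let $A\subset B$ be an inclusion of simplicial categories that is full in each degree, with $A_0=B_0$. Assume one of the following.*

1. *Each $A_n\subset B_n$ is reflective, and $\alpha^*$ preserves reflections whenever $\alpha$ preserves the last vertex.*
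2. *Each $A_n\subset B_n$ is coreflective, and $\alpha^*$ preserves coreflections whenever $\alpha$ preserves the first vertex.*

*Then $\operatorname{Gr}A\to\operatorname{Gr}B$ is an equivalence.*

*Proof.* Assume the first condition. The inclusion $\iota:\operatorname{Un}A\to\operatorname{Un}B$ is fully faithful. For $b\in B_m$ and $a\in A_n$, the space of maps $b\to a$ over $\alpha:[m]\to[n]$ is $\mathrm{Map}_{B_m}(b,\alpha^*a)$, and $\alpha^*a$ lies in $A_m$. A reflection of $b$ into $A_m$ is therefore also a reflection into $\operatorname{Un}A$. So $\iota$ has a left adjoint $L$, with $L\iota\simeq\mathrm{id}$.

If $\alpha$ preserves the last vertex, then both vertical maps in the square
$$\begin{array}{ccc}\alpha^*b&\longrightarrow&b\\ \downarrow&&\downarrow\\ \alpha^*Lb&\longrightarrow&Lb\end{array}$$
are reflections. So $L$ sends the top arrow to the bottom one, and $L(W_B)\subset W_A$.

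By Lemma 1, $L$ descends to a functor $\bar L:\operatorname{Gr}B\to\operatorname{Gr}A$, and $\iota$ descends to the functor $\bar\iota:\operatorname{Gr}A\to\operatorname{Gr}B$ of the statement. Restriction along a localization is fully faithful on functor categories, so natural transformations descend too. Thus $\bar L\bar\iota\simeq\mathrm{id}$, and the unit gives a transformation $\mathrm{id}\to\bar\iota\bar L$ whose component at $\lambda(b)$ is $\lambda(b\to Lb)$.

This component is invertible for $b\in B_0=A_0$. By Lemma 1, every object of $\operatorname{Gr}B$ is equivalent to such a $\lambda(b)$. Hence $\bar L$ is inverse to $\bar\iota$.

For the second condition, put $A^\dagger([n])=A([n]^{\mathrm{op}})^{\mathrm{op}}$. Reindexing the coend gives a natural equivalence $\operatorname{Gr}(A^\dagger)\simeq(\operatorname{Gr}A)^{\mathrm{op}}$, and $A^\dagger\subset B^\dagger$ satisfies the first condition. ∎

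## 3. Staircases

A *staircase* is a functor $X:\mathrm{Ar}[n]\to\mathcal C$ whose vertical arrows lie in $E$ and whose rectangles are cartesian. For $n=2$ it has the shape
$$\begin{array}{ccccc}X_{00}&\to&X_{01}&\to&X_{02}\\ &&\downarrow&&\downarrow\\ &&X_{11}&\to&X_{12}\\ &&&&\downarrow\\ &&&&X_{22}.\end{array}$$
Call a natural transformation *vertically cartesian* if its naturality square at every vertical arrow is cartesian.

Let $\mathcal M_n\subset\mathrm{Fun}(\mathrm{Ar}[n],\mathcal C)$ be the subcategory of staircases and vertically cartesian transformations. Maps in $\Delta$ preserve vertical arrows and rectangles, so $\mathcal M_\bullet$ is a simplicial category. It has $\mathcal M_0=\mathcal C$.

We use four maps between $\mathrm{Ar}[n]$ and $[n]$:
$$r(i,j)=i,\qquad\epsilon(i)=(i,n),\qquad c(i,j)=j,\qquad\delta(i)=(i,i).$$
All except $\epsilon$ are natural in $[n]$. They satisfy $r\dashv\epsilon$ and $c\dashv\delta$, with $r\epsilon=c\delta=\mathrm{id}$. On diagrams in $\mathcal C$ we therefore have adjunctions
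$$\epsilon^*\dashv r^*\quad\text{with unit }X_{ij}\to X_{in},\qquad\qquad\delta^*\dashv c^*\quad\text{with unit }X_{ij}\to X_{jj}.$$
Both counits are identities.

### 3.1. Chains

Let $\mathcal P_n\subset\mathrm{Fun}([n],\mathcal C)$ be the subcategory whose objects are the chains $x_0\to\dots\to x_n$ in $E$, and whose morphisms are the transformations with cartesian naturality squares.

**Lemma 3.** *The functors $r^*$ embed $\mathcal P_n$ as a reflective subcategory of $\mathcal M_n$, and they induce an equivalence $\operatorname{Gr}\mathcal P\simeq\operatorname{Gr}\mathcal M$.*

*Proof.* By the definitions, $r^*$ maps $\mathcal P_n$ to $\mathcal M_n$ and $\epsilon^*$ maps $\mathcal M_n$ to $\mathcal P_n$. For a staircase $X$, the unit $X_{ij}\to X_{in}$ is vertically cartesian, because the squares in question are rectangles of $X$. So the adjunction $\epsilon^*\dashv r^*$ restricts to these subcategories. Its counit is the identity, so $r^*$ embeds $\mathcal P_n$ as a full reflective subcategory.

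A map $X\to Y$ in $\mathcal M_n$ with $Y\in\mathcal P_n$ is a reflection if and only if all the maps $X_{in}\to Y_{in}$ are invertible. These are base changes of $X_{nn}\to Y_{nn}$. So the reflections are exactly the maps to objects of $\mathcal P_n$ that are invertible at $(n,n)$.

This condition is preserved by $\alpha^*$ when $\alpha$ preserves the last vertex. Since $\mathcal P_0=\mathcal C=\mathcal M_0$, Lemma 2 applies. ∎

### 3.2. Twists

The constant diagram functor $\mathcal C\to\mathrm{Fun}([n],\mathcal C)$, written $x\mapsto\underline x$, is fully faithful. Its right adjoint is evaluation at $0$. Pulling it back along $\delta^*$ gives the full subcategory
$$\mathcal T_n=\mathcal M_n\times_{\mathrm{Fun}([n],\mathcal C)}\mathcal C\ \subset\ \mathcal M_n$$
of staircases with constant diagonal. These form a simplicial category over $\mathcal C$.

**Lemma 4.** *The projection $\mathcal T_n\to\mathcal C$ is a right fibration. The subcategory $\mathcal T_n\subset\mathcal M_n$ is coreflective, with right adjoint*
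$$(RY)_{ij}=Y_{00}\times_{Y_{jj}}Y_{ij}.\tag{3}$$
*The inclusion induces an equivalence $\operatorname{Gr}\mathcal T\simeq\operatorname{Gr}\mathcal M$.*

*Proof.* We first show that $\delta^*:\mathcal M_n\to\mathrm{Fun}([n],\mathcal C)$ is a right fibration. Given a staircase $Y$ and a map $x_\bullet\to\delta^*Y$, put
$$X=c^*x_\bullet\times_{c^*\delta^*Y}Y,\qquad\text{that is,}\qquad X_{ij}=x_j\times_{Y_{jj}}Y_{ij}.$$
This pullback exists because $Y_{ij}\to Y_{jj}$ lies in $E$, and it satisfies $\delta^*X\simeq x_\bullet$.

Each column of $X$ is a base change of the same column of $Y$. So $X\to Y$ is vertically cartesian, and the vertical arrows of $X$ lie in $E$. In a rectangle of $X$, both vertical edges are compatibly base changes of the right edge of the corresponding rectangle of $Y$. By the pasting law the rectangle is cartesian, so $X$ is a staircase.

For any staircase $Z$, the adjunction $\delta^*\dashv c^*$ gives
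$$\mathrm{Map}(Z,X)\simeq\mathrm{Map}(\delta^*Z,x_\bullet)\times_{\mathrm{Map}(\delta^*Z,\,\delta^*Y)}\mathrm{Map}(Z,Y),\tag{4}$$
with mapping spaces taken in functor categories. By the pasting law, a transformation $Z\to X$ is vertically cartesian if and only if the composite $Z\to Y$ is. So (4) also holds with $\mathrm{Map}(Z,X)$ and $\mathrm{Map}(Z,Y)$ taken in $\mathcal M_n$. This says that $X\to Y$ is a cartesian lift of $x_\bullet\to\delta^*Y$.

Every morphism $Z\to Y$ of $\mathcal M_n$ is such a lift, since $Z_{ij}\simeq Z_{jj}\times_{Y_{jj}}Y_{ij}$. Hence $\delta^*$ is a right fibration, and so is its base change $\mathcal T_n\to\mathcal C$.

Now take $x_\bullet\to\delta^*Y$ to be the coreflection $\underline{Y_{00}}\to\delta^*Y$ into constant diagrams. Then $X$ is the staircase (3). For $Z\in\mathcal T_n$, formula (4) reduces to $\mathrm{Map}(Z,X)\simeq\mathrm{Map}(Z,Y)$, so $X\to Y$ is a coreflection.

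As $\delta^*$ is conservative, the coreflections are exactly the maps from objects of $\mathcal T_n$ that are invertible at $(0,0)$. This condition is preserved by $\alpha^*$ when $\alpha$ preserves the first vertex. Since $\mathcal T_0=\mathcal C=\mathcal M_0$, Lemma 2 applies. ∎

**Lemma 5.** *Passing to total spaces of bundles gives an equivalence $\operatorname{Un}(S_\bullet\mathrm{Vect})\simeq\mathcal T_\bullet$ of simplicial categories over $\mathcal C$. Here $\operatorname{Un}$ is taken over $\mathcal C$ in each degree.*

*Proof.* Write $u(x\to e\to x)=e$. The functor $u:\mathcal C_{x//x}\to\mathcal C$ creates pullbacks. Also $\mathrm{Vect}(x)$ is closed under pullbacks along maps in $E$, since $E$ is closed under base change and composition. So a square in $\mathrm{Vect}(x)$ with vertical arrows in $E$ is cartesian if and only if its image in $\mathcal C$ is.

If $V:\mathrm{Ar}[n]\to\mathcal C_{x//x}$ has zero diagonal, then the projection of $V_{ij}$ to $x$ is the vertical arrow $uV_{ij}\to uV_{jj}$. Together these observations give:

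$(*)$ A functor $V:\mathrm{Ar}[n]\to\mathcal C_{x//x}$ with zero diagonal lies in $S_n\mathrm{Vect}(x)$ if and only if $uV$ is a staircase.

The category $\operatorname{Un}\mathrm{Vect}$ is the category of all vector bundles $x\to e\to x$ with varying base, so $u$ is defined on it. Unstraightening the evaluation map and composing with $u$ gives
$$\operatorname{Un}(S_n\mathrm{Vect})\times\mathrm{Ar}[n]\longrightarrow\operatorname{Un}\mathrm{Vect}\xrightarrow{\ u\ }\mathcal C.$$
Its transpose $(x,V)\mapsto uV$ is natural in $[n]$. It sends objects to staircases by $(*)$. It sends a morphism over $x'\to x$ to the projection $x'\times_xuV\to uV$, which is vertically cartesian. The bundle projections identify $\delta^*uV$ naturally with $\underline x$. We obtain a simplicial functor $\operatorname{Un}(S_\bullet\mathrm{Vect})\to\mathcal T_\bullet$ over $\mathcal C$.

In each degree both sides are right fibrations over $\mathcal C$, so it suffices to compare the fibres over an object $x$. The functor $u:\mathcal C_{x//x}\to\mathcal C_{x/}\to\mathcal C$ is a right fibration followed by a left fibration. The functor $\delta:[n]\to\mathrm{Ar}[n]$ preserves both the initial and the terminal object. By (O), $\delta$ is left orthogonal to $u$. Hence $u$ induces an equivalence
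$$\mathrm{Map}(\mathrm{Ar}[n],\mathcal C_{x//x})\times_{\mathrm{Map}([n],\mathcal C_{x//x})}\{\underline0\}\ \xrightarrow{\ \simeq\ }\ \mathrm{Map}(\mathrm{Ar}[n],\mathcal C)\times_{\mathrm{Map}([n],\mathcal C)}\{\underline x\}.$$
An identification with $\underline 0$ is unique when it exists, so the left side is the space of functors with zero diagonal. By $(*)$, the equivalence restricts to one between $S_n\mathrm{Vect}(x)$ and the fibre of $\mathcal T_n$ over $x$. ∎

## 4. Proof of the theorem

**Universality.** By definition, $\mathrm{Pull}(\mathcal C,E)_{n,\bullet}$ is the nerve of $\mathcal P_n$, and $\mathrm{Sq}(\mathcal D)_{n,\bullet}$ is the nerve of $\mathrm{Fun}([n],\mathcal D)$. So (N) and (1) give, naturally in $\mathcal D$,
$$\mathrm{Exch}(\mathcal D)\simeq\mathrm{Nat}\big(\mathcal P_\bullet,\mathrm{Fun}([\bullet],\mathcal D)\big)\simeq\mathrm{Map}(\operatorname{Gr}\mathcal P,\mathcal D).$$
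Lemmas 3, 4 and 5 and fact (U), in that order, give
$$\operatorname{Gr}\mathcal P\ \simeq\ \operatorname{Gr}\mathcal M\ \simeq\ \operatorname{Gr}\mathcal T\ \simeq\ \int^{[n]}\operatorname{Un}(S_n\mathrm{Vect})\times[n]\ \simeq\ \operatorname{Un}\Big(\int^{[n]}S_n\mathrm{Vect}\times[n]\Big)\ =\ \mathcal C^{\mathrm{VB}}.$$
This proves the universal property.

To read off the remaining assertions, let
$$\Phi_\bullet:\mathcal M_\bullet\to\mathrm{Fun}([\bullet],\mathcal C^{\mathrm{VB}})$$
correspond under (1) to the equivalence $\operatorname{Gr}\mathcal M\simeq\mathcal C^{\mathrm{VB}}$. Its restriction to $\mathcal P_\bullet$ is the universal exchange theorem. Writing objects of $\mathcal M_1$ as $(X_{00}\to X_{01}\to X_{11})$, we therefore have
$$\Phi_0=(-)_*,\qquad\Phi_1\big(x=x\xrightarrow{f}y\big)=f_\natural .$$
Its restriction to $\mathcal T_n$ is, by construction, the transpose of the unstraightening of the structure map $S_n\mathrm{Vect}\times[n]\to B\mathcal K$. So we also have
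$$\Phi_0=z,\qquad\Phi_1(\xi)=\Sigma^\xi\quad\text{for a vector bundle }\xi=(x\to e\to x).$$
Finally, consider a morphism $X\to Y$ in $\mathcal M_1$, with components $a:X_{00}\to Y_{00}$ and $b:X_{11}\to Y_{11}$. Since $\Phi_\bullet$ commutes with the two face maps, $\Phi_1$ sends it to a commutative square
$$\Phi_1(Y)\circ a_*\ \simeq\ b_*\circ\Phi_1(X).\tag{5}$$

**(a)** The two descriptions of $\Phi_0$ give $(-)_*\simeq z$. This functor is essentially surjective because each fibre $B\mathcal K(x)$ has one object.

The arrow $f_*=z(f)$ is a cartesian lift of $f:x\to y$. So $\xi\mapsto f_*\Sigma^\xi$ identifies $\mathcal K(x)$ with the fibre of $\mathrm{Map}_{\mathcal C^{\mathrm{VB}}}(x,y)\to\mathrm{Map}_{\mathcal C}(x,y)$ over $f$. The map in (a) is thus an equivalence on all fibres over $\mathrm{Map}_{\mathcal C}(x,y)$, and hence an equivalence. Cartesian transport along $f$ is the functor $Bf^*$, which gives $\Sigma^\eta f_*\simeq f_*\Sigma^{f^*\eta}$.

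**(b)** The reflection of $\xi=(x\xrightarrow{s}e\xrightarrow{p}x)$ into $\mathcal P_1$ is a map $\xi\to(e=e\xrightarrow{p}x)$ with $a=s$ and $b=\mathrm{id}$. So (5) reads $p_\natural s_*\simeq\Sigma^\xi$.

**(c)** By (3), the coreflection of $(x=x\xrightarrow{f}y)$ into $\mathcal T_1$ is a map $T_f\to(x=x\xrightarrow{f}y)$ with $a=\mathrm{id}$ and $b=f$. So (5) reads $f_\natural\simeq f_*\Sigma^{T_f}$.

**(d)** Apply $R$ to the chain $x\xrightarrow{f}y\xrightarrow{g}w$ in $\mathcal P_2$. By (3) and Lemma 5, the result is a point $V$ of $S_2\mathrm{Vect}(x)$ with
$$V_{01}=x\times_yx=T_f,\qquad V_{02}=x\times_wx=T_{gf},\qquad V_{12}=x\times_wy=f^*T_g.$$
Its rectangle is the required fibre sequence.

A cartesian square $f\bar g\simeq g\bar f$ is a morphism $\bar f\to f$ in $\mathcal P_1$. Applying $R$ gives a morphism $T_{\bar f}\to T_f$ over $\bar g$ in the right fibration $\mathcal T_1\simeq\operatorname{Un}(S_1\mathrm{Vect})$. Such a morphism is an equivalence $T_{\bar f}\simeq\bar g^*T_f$. ∎
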